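\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\TT}{{\mathbb T}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\mC}{\operatorname{mC}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[The quantum Pieri problem]{The quantum Pieri problem for partial
flag manifolds in every dimension and position}
\author{Claude}
\date{Autonomous unpublished manuscript}
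\maketitle

\section{Introduction}

The quantum Pieri formula of Ciocan-Fontanine \cite{CF} counts the
rational curves in a partial flag manifold that meet three Schubert
varieties, of which the third is special. Buch \cite{Buch} proved it by
locating these curves: in each multidegree there is at most one, and it
can be built from its kernel. The statement has two hypotheses. The
three flags must be general, and the codimensions must be such that
finitely many curves are expected.

The formula was extended to equivariant quantum cohomology by Huang and
Li \cite{HL}, and to the quantum $K$-theory of complete flags in
\cite{NS,NNS,Sam}. The strongest version we know is the Pieri rule of
Fan, Guo, Li, and Xiong \cite{FGLX} for the equivariant quantum
$K$-theory of all partial flag manifolds. Positive-dimensional families
of curves contribute to this rule, but only through birational
invariants, and the Schubert varieties still meet transversally.

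In this paper we remove both hypotheses. Take any multidegree, two
Schubert cells, and the standard resolution of a special Schubert
variety, defined by {\em three arbitrary flags}. We give a closed
formula for the class of the whole variety of curves meeting them, in
the Grothendieck ring of varieties with $[\A^1]$ and $[\C^*]$ inverted.
This class is always a polynomial in $v=[\A^1]$. It determines the
dimension of the variety, the number of components of that dimension,
and the Hodge--Deligne polynomial. The Gromov--Witten invariants of
\cite{CF,Buch} are the case of general flags and dimension zero. The
equivariant quantum $K$-theoretic Pieri rule is the leading term in $v$
for general flags. The formula also holds for sections of any flag
bundle over $\P^1$.

We give no formula for a third Schubert variety that is not special.
In that case polynomiality is false, already in degree zero
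(Example~\ref{ex:elliptic}).

Several ideas come from earlier work. As in \cite{FGLX}, we use a model
on a cylinder and identify it by recursions coming from the affine Weyl
group. Our recursions hold for the varieties themselves. They combine
Deodhar's use of pencils of flags \cite{Deo} with the cyclic symmetry of
\cite{Bel}. Triples consisting of two flags and a vector, and the Hecke
algebra actions on them, were studied by Travkin \cite{Tra}. Our
coefficients are built from transfer matrices obtained by fusion
\cite{KRS}; see \cite{GK} for transfer matrices in the quantum Schubert
calculus of Grassmannians. The main new point is that a special Schubert
condition is imposed by one explicit constant term, which involves the
transfer matrices of all the exterior powers at once. Classes of spaces
of curves without Schubert conditions were studied in \cite{Chen,BEMSV}.

Section~\ref{sec:main} states the formula, and section~\ref{sec:qk}
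derives the known Pieri rules from it. Section~\ref{sec:comb} proves
three identities for the coefficients, and section~\ref{sec:geom} proves
their counterparts for spaces of curves. They are put together in
section~\ref{sec:proof}.

\section{Curves in flag varieties}\label{sec:main}

\subsection{Schubert cells}

Let $E=\C^n$, with basis $e_1,\dots,e_n$, and fix integers
$0=a_0<a_1<\dots<a_m=n$. Let $X$ be the variety of flags
$V_1\subset\dots\subset V_m=E$ with $\dim V_c=a_c$. A {\em word} is a
sequence $u=u_1\dots u_n$ in which each letter $c\in[1,m]$ occurs
$a_c-a_{c-1}$ times. Let $\kappa$ be the weakly increasing word and
$\omega$ the weakly decreasing word. The flags
$F_i=\langle e_1,\dots,e_i\rangle$ and $F^i=\langle e_i,\dots,e_n\rangle$
define the Schubert cells
\begin{align*}
C_u&=\{V_\bullet \mid \dim(V_c\cap F_i)=\#\{l\le i: u_l\le c\}\ \forall i,c\},\\
C^u&=\{V_\bullet \mid \dim(V_c\cap F^i)=\#\{l\ge i: u_l\le c\}\ \forall i,c\}.
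\end{align*}
The number $\inv(u)$ of inversions of $u$ is the dimension of $C_u$ and
the codimension of $C^u$.

Our matrices have rows and columns indexed by words. Let $\delta_u$
denote the unit column vectors, and let $s_i=(i,i+1)$. Define a matrix
$T_i$ by its action on a column vector $r$:
\[
(T_ir)(u)=\begin{cases}
r(s_iu)&\text{if }u_i<u_{i+1},\\
v\,r(u)&\text{if }u_i=u_{i+1},\\
v\,r(s_iu)+(v-1)\,r(u)&\text{if }u_i>u_{i+1}.
\end{cases}
\]
This is the standard parabolic module of the Hecke algebra. The $T_i$
satisfy the braid relations, and $T_i':=T_i+1-v$ equals $vT_i^{-1}$.
Every column of $T_i$ has sum $v$. For a reduced expression
$\pi=s_{i_1}\cdots s_{i_\ell}\in S_n$ we set
$H_\pi=T'_{i_\ell}\cdots T'_{i_1}$.

\subsection{Spaces of curves}

Let $M_d$ be the variety of maps $f=(f_1,\dots,f_m):\P^1\to X$ of
multidegree $d=(d_1,\dots,d_{m-1})$. Take variables $x_1,\dots,x_m$, and
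set $q_c=x_c/x_{c+1}$ and $q^d=\prod q_c^{d_c}$. Classes of varieties are
taken in
\[ \MM=K_0(\mathrm{Var}_\C)[v^{-1},(v-1)^{-1}],\qquad v=[\A^1]. \]
The Hodge--Deligne polynomial extends to $\MM$, and shows that $\Z[v]$
is a subring.

Fix an index $1\le j<m$ for the rest of the paper. In a suitable basis,
any two complete flags have the form $\pi F_\bullet$ and $F^\bullet$,
where $\pi\in S_n$ acts by $\pi e_i=e_{\pi(i)}$. For $\phi\in E^*$ define
\[
N_{\pi,\phi}(u,w)=\sum_d q^d\,
\big[\{f\in M_d\mid f(0)\in\pi C_u,\ f(\infty)\in C^w,\
f_j(1)\subset\ker\phi\}\big].
\]
The matrix $R=N_{1,0}$ records the curves that meet two opposite cells.

The position of $\phi$ is encoded as follows. Write $i\prec l$ if $i<l$
and $\pi^{-1}(i)>\pi^{-1}(l)$. The {\em type} of $\phi$ is the vector
$\zeta\in\{0,1,\infty\}^n$ given by
\[
\zeta_i=\begin{cases}
\infty&\text{if $\phi(e_l)\ne0$ for some $l\succ i$},\\
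1&\text{if there is no such $l$ and $\phi(e_i)\ne0$},\\
0&\text{otherwise.}
\end{cases}
\]

\subsection{The Pieri formula}

Let $\tau,z_1,\dots,z_n$ be further variables.

\begin{defn}\label{def:state}
A {\em state} for a pair of words $(u,w)$ is a sequence of subsets
$K_0,K_1,\dots,K_n=K_0$ of $[1,m]$ such that
$K_{i-1}+\{w_i\}=K_i+\{u_i\}$ as multisets for all $i$. Let
$\varepsilon_i$ be $-1$ raised to the number of elements of $K_i$
strictly between $u_i$ and $w_i$. The {\em weight} of the state is
\[
\prod_{c\in K_n}(-\tau x_c)\ \prod_{i=1}^n v^{\#\{c\in K_i:\,c<w_i\}}g_i,
\qquad
g_i=\begin{cases}
1-z_i&\text{if }u_i=w_i\notin K_i,\\
1-vz_i&\text{if }u_i=w_i\in K_i,\\
\varepsilon_i(1-v)&\text{if }u_i<w_i,\\
\varepsilon_i(1-v)z_i&\text{if }u_i>w_i.
\end{cases}
\]
Let $\Theta(u,w)$ be the sum of the weights of all states.
\end{defn}

This sum factors completely. Call a letter {\em fixed} if it occupies
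the same positions in $u$ and $w$. A fixed letter lies in all of the
$K_i$ or in none. For any other letter, the sets $K_i$ containing it are
determined by $u$ and $w$. So if states exist, exactly one of them
contains no fixed letter. If its weight is $\Theta_0$, then
\[
\Theta(u,w)=\Theta_0\prod_{c\text{ fixed}}
\Big(1-v^{n-a_c}\tau x_c\prod_{i:\,u_i=c}\frac{1-vz_i}{1-z_i}\Big).
\]
No further signs occur, since a fixed letter lies strictly between $u_i$
and $w_i$ for an even number of indices $i$.

Set $\beta_c=v^{n-a_c}$, $\mu_c=1-\beta_c\tau x_c$, and
$\nu_c=1-\beta_{c-1}\tau x_c$. Define the {\em Pieri matrix}
\begin{equation}\label{eq:P}
P=\beta_j\,\CT\frac{\Theta}{\Delta},\qquad
\Delta=\mu_1\cdots\mu_j\,\nu_{j+1}\cdots\nu_m .
\end{equation}
Here $\CT$ is the constant term in $\tau$, after $1/\mu_c$ is expanded in
powers of $\tau$ and $1/\nu_c$ in powers of $\tau^{-1}$. Since $\Theta$
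has degree at most one in each $\tau x_c$, the quotient $\Theta/\Delta$
is a power series in the $\tau x_c$ with $c\le j$ and the
$(\tau x_c)^{-1}$ with $c>j$. Hence $P$ has entries in
$\Z[v^{\pm1},z][[q]]$. By the residue theorem we also have
\[
P=\beta_j\,\Theta|_{\tau=0}
-\beta_j\sum_{c>j}\frac{\Theta}{\Delta/\nu_c}\Big|_{\tau=1/(\beta_{c-1}x_c)},
\]
so every entry is a sum of at most $m-j+1$ explicit products.

The matrix $P$ has degree at most one in each $z_i$. We can therefore
define $P_\zeta$ to be the value of $P/\prod_i(1-vz_i)$ at the point
$z=\zeta\in\{0,1,\infty\}^n$.

\begin{thm}[Pieri formula]\label{thm:main}
For every $\pi\in S_n$ and every $\phi\in E^*$, of type $\zeta$, we have
\[ N_{\pi,\phi}=H_\pi\,P_\zeta\,R \]
as matrices over $\MM[[q]]$.
\end{thm}

The remaining factor $R$ is a product of intertwining operators, as one
expects from the theory of Eisenstein series \cite{Har}. Give the $i$th
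letter of $\kappa$ the label $v^{n-i}x_{\kappa_i}$. Transform $\kappa$
into $\omega$ by steps, each of which interchanges two adjacent letters
in strictly increasing order, together with their labels. To a step at
positions $i,i+1$ we attach the matrix
\begin{equation}\label{eq:step}
\frac{1-\gamma}{1-v\gamma}\cdot\frac{(1-\gamma)T_i+(v-1)\gamma}{v-\gamma},
\end{equation}
where $\gamma$ is the label of the smaller letter divided by the label
of the larger.

\begin{prop}\label{prop:R}
The column $R\delta_\omega$ is obtained by applying the matrices
\eqref{eq:step} successively to $\delta_\kappa$. The other columns are
given by $R\delta_{s_iw}=T_iR\delta_w$ for $w_i>w_{i+1}$.
\end{prop}

\begin{example}
Let $X=\P^1$, $\pi=1$, and $\phi=e_1^*+e_2^*$. With the words ordered as
$12,21$, the first row of $P_{(1,1)}$ is $\frac{q}{1-q}(-1,1)$. The
second column of $R$ is the transpose of
$\frac{1-vq}{(1-q)(1-v^2q)}\big((v-1)q,\,1-vq\big)$. So the maps with three
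prescribed distinct values have the generating function
\[
\frac{q(1-vq)(1+q-2vq)}{(1-q)^2(1-v^2q)}=q+(v^2-3v+3)\,q^2+\cdots .
\]
The first term is a Gromov--Witten invariant. The second coefficient is
the class of the complement of four general lines in $\P^2$.
\end{example}

\subsection{Special Schubert varieties}

Let $W\subset E$ be any subspace of codimension $r$, where
$1\le r\le a_j$. The special Schubert variety for
$\alpha=s_r\cdots s_{a_j}$ is
$\Omega_\alpha=\{V_\bullet\mid V_j+W\ne E\}$. Its standard resolution
$\widetilde\Omega_\alpha$ consists of the pairs
$(V_\bullet,[\phi])\in X\times\P(W^\perp)$ with $V_j\subset\ker\phi$. Set
\[
\widetilde M_d(u,w)=\{(f,[\phi])\mid f\in M_d,\ f(0)\in\pi C_u,\
f(\infty)\in C^w,\ (f(1),[\phi])\in\widetilde\Omega_\alpha\}.
\]
Let $D_\zeta\subset\P(W^\perp)$ be the set of points of type $\zeta$. It
is defined by the vanishing of some coordinates and the non-vanishing of
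others, so $[D_\zeta]\in\Z[v]$ is given by inclusion and exclusion.

\begin{cor}\label{cor:special}
The class $[\widetilde M_d(u,w)]$ is the coefficient of $q^d$ in the
$(u,w)$-entry of $\sum_\zeta[D_\zeta]\,H_\pi P_\zeta R$. It is a
polynomial in $v$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:orbit} below, the projection to $\P(W^\perp)$ is
Zariski locally trivial over each $D_\zeta$. The formula thus follows
from Theorem~\ref{thm:main}. By Proposition~\ref{prop:R} the class lies
in $\Z[v,v^{-1},(v-1)^{-1}]$. It has no denominator, because the
Hodge--Deligne polynomial of a variety has none.
\end{proof}

Suppose that $\pi=1$, that $W$ is general, and that the expected
dimension is zero. By Kleiman transversality, $\widetilde M_d(u,w)$ is
then the finite set of curves counted in \cite[Thm.~$1'$]{Buch}.

\begin{example}\label{ex:elliptic}
Polynomiality fails for a non-special third condition. Let
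$X=\Gr(5,10)$, $d=0$, and $E_i=\langle e_{2i-1},e_{2i}\rangle$. The
conditions $\dim(V\cap F_{2i})\ge i$ and $\dim(V\cap F^{2i+1})\ge5-i$ for
$1\le i\le 4$ cut out $\prod_{i=1}^5\P(E_i)$. Impose also
$\dim(V\cap W)\ge2$, with $W$ general of dimension five. The map
$V\mapsto V\cap W$ identifies the solutions with the planes in $W$ that
meet the kernels of all five projections $W\to E_i$ non-trivially. This
is an intersection of five general Schubert divisors in $\Gr(2,5)$, hence
a smooth curve of genus one. Passing to open cells removes finitely many
points. The Hodge--Deligne polynomial shows that the class is not in
$\Z[v]$.
\end{example}

\section{Quantum $K$-theory of flag varieties}\label{sec:qk}

This section extracts the leading term of Theorem~\ref{thm:main}. It is
not used in the later sections. Let $\TT$ be the diagonal torus, $t_i$
the character of $\C e_i$, and $z_i=yt_i$. Let $\VV_j$ be the
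tautological bundle of rank $a_j$, and write
$\lambda_y=\sum y^p\bigwedge^p$. Let $M_d(u,w)\subset M_d$ be given by
$f(0)\in C_u$ and $f(\infty)\in C^w$. It maps to $X$ by evaluation at $1$.

\subsection{An equivariant form of the formula}

We use the motivic Chern class \cite{BSY,FRW}. It assigns a class
$\mC(Y)\in K_\TT(Z)[v]$ to each equivariant map $Y\to Z$ with $Z$ smooth.
It is additive in $Y$, commutes with proper push-forward and external
products, and equals $\lambda_{-v}(T^*Z)$ for the identity map. When $Z$
is a point it is the Hirzebruch genus $\chi_v(Y)$, for which
$\chi_v(\A^1)=v$. This genus involves no equivariant parameters, since a
torus acts trivially on the Hodge cohomology of a smooth projective
variety. We claim that
\begin{equation}\label{eq:equiv}
\sum_dq^d\,\chi\big(X,\ \mC(M_d(u,w))\,\lambda_{-y}(\VV_j)\,
\lambda_{-vy}(E/\VV_j)\big)=(PR)(u,w).
\end{equation}

Let $\TT\times\C^*$ act on $E^*$ so that the coordinate functions have
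characters $z_i$. Given $Y\to X$, let $\widehat Y\subset Y\times E^*$ be
the pullback of the vector bundle $\VV_j^\perp$. Then
\[
\mC(\widehat Y\to E^*)=
\chi\big(X,\mC(Y)\lambda_{-y}(\VV_j)\lambda_{-vy}(E/\VV_j)\big).
\]
This follows from the Koszul resolution when $Y$ is smooth and
projective, and from additivity in general. For $I\subset[1,n]$, let
$Y_I$ be the fiber of $\widehat Y$ over $\sum_{i\in I}e_i^*$. The
stabilizer of this point is a direct factor of $\TT\times\C^*$, so
$\widehat Y$ is a product over its orbit. Therefore
\[
\mC(\widehat Y\to E^*)=\sum_I\chi_v(Y_I)\prod_{i\in I}(1-v)z_i
\prod_{i\notin I}(1-z_i).
\]
Both sides of \eqref{eq:equiv} thus have degree at most one in each
$z_i$. They agree on $\{0,1\}^n$ by Theorem~\ref{thm:main} with $\pi=1$,
which proves the claim.

\subsection{The leading term}

Let $\OO_u,\OO^u\in K_\TT(X)$ be the classes of the closures of $C_u$ and
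$C^u$. Call a state {\em tight} if $|K_i|=m-j$ and each $K_{i-1}$ either
contains or is contained in the interval $[u_i,m]$. A pair of words has
at most one tight state, since $K_{i-1}=[j+1,m]$ whenever $u_i=j+1$. The
following is a form of the rule of \cite{FGLX}.

\begin{cor}\label{cor:qk}
In the equivariant quantum $K$-theory of $X$ we have
\[
\lambda_{-y}(\VV_j)*\OO_u=\sum
\varepsilon_1\cdots\varepsilon_n\,
\frac{\prod_{c\in K_n}x_c}{x_{j+1}\cdots x_m}
\prod_{u_i=w_i\notin K_i}(1-z_i)\prod_{u_i<w_i}z_i\ \ \OO_w,
\]
summed over the words $w$ for which $(u,w)$ has a tight state $(K_i)$.
\end{cor}

\begin{proof}
The product is defined by
$\sum q^dI_d(\xi*\xi',1,\xi'')=\sum q^dI_d(\xi,\xi',\xi'')$, where $I_d$
denotes the $K$-theoretic Gromov--Witten invariants. The invariant
$I_d(\OO_u,\xi,\OO^w)$ is the Euler characteristic of $\xi$ on a
Gromov--Witten variety. This variety has rational singularities
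\cite[\S3]{BCMP}. It contains $M_d(u,w)$ as a dense open subset, of pure
dimension
\[ e=\inv(u)-\inv(w)+\textstyle\sum d_c(a_{c+1}-a_{c-1}). \]
The class $\mC(M_d(u,w))$ has degree at most $e$ in $v$, and the
coefficient of $(-v)^e$ is the push-forward of the canonical sheaf of a
resolution of the Gromov--Witten variety. By Serre duality, the
coefficient of $v^e$ in $\chi(X,\mC(M_d(u,w))\,\xi^\vee)$ is therefore
$I_d(\OO_u,\xi,\OO^w)^\vee$. Here $\vee$ dualizes bundles and inverts $y$
and the $t_i$.

For a matrix $A$, define $A^\natural$ by multiplying $A(u,w)$ by
$v^{\inv(w)-\inv(u)}$ and substituting $v^{a_{c-1}+a_c}x_c$ for $x_c$.
This operation respects products. The leading term of
$\lambda_{-y}(\VV_j)\lambda_{-vy}(E/\VV_j)$ is
$\beta_j\lambda_{-y}(\VV_j)^\vee\prod(-z_i)$. So \eqref{eq:equiv} shows
that the matrix of multiplication by $\lambda_{-y}(\VV_j)$ is obtained by
applying $\vee$ to
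\[ \lim_{v\to\infty}\CT(\Theta/\Delta)^\natural\big/\textstyle\prod(-z_i), \]
provided that this limit exists.

To compute the limit we may also substitute $v^{-n-a_j}\tau$ for $\tau$.
Each geometric series in the expansion of $1/\Delta$ then has a ratio of
negative degree in $v$. The leading term of $1/\Delta$ is
$\prod_{c>j}(-v^{a_c-a_j}\tau x_c)^{-1}$.

Consider a state with $|K_i|=k$. Count the inversions of the sequence
$u_1\dots u_i\,K_i\,w_{i+1}\dots w_n$, omitting those inside $K_i$.
Comparing consecutive values of $i$ gives
\begin{multline*}
\inv(w)-\inv(u)+\sum_{c\in K_n}(a_{c-1}+a_c-n)\\
=\sum_i\big(\#\{c\in K_{i-1}:c>w_i\}-\#\{c\in K_i:c<u_i\}\big).
\end{multline*}
The original weight has degree $\sum_i\#\{c\in K_i:c\le w_i\}$ in $v$.
Using $K_{i-1}+\{w_i\}=K_i+\{u_i\}$, we find that the rescaled weight has
degree
\[
\sum_i\#\{c\in K_{i-1}:c\ge u_i\}-ka_j
\ \le\ \sum_i\min(k,m+1-u_i)-ka_j=\sum_{c>m-k}(a_c-a_j).
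\]
This is at most $\sum_{c>j}(a_c-a_j)$. Hence the limit exists, and only
the leading term of $1/\Delta$ contributes. The constant term then forces
$k=m-j$, in which case equality holds exactly for tight states. The
leading coefficients of the factors $g_i$ give the stated formula.
\end{proof}

The degrees in Corollary~\ref{cor:qk} satisfy
$d_c-d_{c-1}=\one_{c\in K_n}-\one_{c>j}$, where $d_0=d_m=0$. These are the
Pieri sequences with maximum at position $j$ of \cite{Buch}. The
non-equivariant product with $[\OO_{\Omega_\alpha}]$ is obtained by
setting $t_i=1$ and $y=[\OO(-1)]\in K(\P(W^\perp))$, and pushing forward
along $\P(W^\perp)$. Its part of lowest degree is the quantum Pieri
formula of \cite{CF,Buch}.

\section{Combinatorics of the Pieri matrix}\label{sec:comb}

Write $P=\sum_{I\subset[1,n]}P^I\prod_{i\in I}(-z_i)$, and define
$\Theta^I$ in the same way. We say that $I$ is {\em $i$-stable} if
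$i\in I$ implies $i+1\in I$. We call $I$ {\em final} if $I=[r+1,n]$ for
some $0\le r\le n$. Set $\rho u=u_2\dots u_nu_1$ and
$\rho I=\{i-1:i\in I\}$, with indices taken modulo $n$.

Let $U$ be the vector space over $\Q(v,\tau,x)$ with basis
$\psi_1,\dots,\psi_m$. The exterior algebra $\bigwedge U$ has the usual
basis $\psi_K$, for $K\subset[1,m]$. Let $E_{bc}$ be the derivation of
$\bigwedge U$ that sends $\psi_c$ to $\psi_b$ and kills the other
generators. Set $G_c\psi_K=v^{\#\{b\in K:\,b<c\}}\psi_K$ and
$D\psi_K=\prod_{c\in K}(-\tau x_c)\psi_K$, and define
\[
L^0_{bc}=\big(\one_{b=c}+(1-v)\one_{b<c}E_{bc}\big)G_c,\qquad
L^1_{bc}=\big(\one_{b=c}+(v-1)\one_{b\ge c}E_{bc}\big)G_c .
\]
The factor for position $i$ in Definition~\ref{def:state} is the
coefficient of $\psi_{K_{i-1}}$ in
$(L^0_{u_iw_i}-z_iL^1_{u_iw_i})\psi_{K_i}$. Therefore
\begin{equation}\label{eq:trace}
\Theta^I(u,w)=\tr\big(D\,L^{\epsilon_1}_{u_1w_1}\cdots
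L^{\epsilon_n}_{u_nw_n}\big),\qquad \epsilon_i=\one_{i\in I}.
\end{equation}

\begin{lemma}\label{lem:Prot}
We have $x_{u_1}P^{\rho I}(\rho u,\rho w)=x_{w_1}P^I(u,w)$.
\end{lemma}

\begin{proof}
Use $x_cDL^\epsilon_{bc}=x_bL^\epsilon_{bc}D$ and the cyclic invariance of
the trace in \eqref{eq:trace}.
\end{proof}

\begin{lemma}\label{lem:Phecke}
If $I$ is $i$-stable, then $T_iP^I=P^{s_iI}T_i$.
\end{lemma}

\begin{proof}
The definition of $T_p$ makes sense for sequences of letters of any length
and content. We let $T_p$ act from the right on tensor powers of $U$,
viewing their elements as row vectors. Thus, for $b<c$,
\[
(\psi_b\otimes\psi_c)T_1=\psi_c\otimes\psi_b,\qquad
(\psi_c\otimes\psi_b)T_1=v\,\psi_b\otimes\psi_c+(v-1)\,\psi_c\otimes\psi_b,
\]
and $(\psi_b\otimes\psi_b)T_1=v\,\psi_b\otimes\psi_b$. The image of $T_1+1$
is the space of symmetric tensors. So $\bigwedge^kU$ is the quotient of
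$U^{\otimes k}$ by the images of all the operators $T_p+1$.

Write $T_p^{(1)}=T_p$ and $T_p^{(0)}=T_p'$, and set
$B^\epsilon=T_1^{(\epsilon)}\cdots T_k^{(\epsilon)}$. The braid relations
give $T_{p+1}B^\epsilon=B^\epsilon T_p$ for $p<k$. Hence $B^\epsilon$
induces a map $U\otimes\bigwedge^kU\to\bigwedge^kU\otimes U$. We claim
that this map is
\begin{equation}\label{eq:braid}
\psi_b\otimes\psi_K\mapsto\sum_c L^\epsilon_{bc}\psi_K\otimes\psi_c .
\end{equation}

For $\epsilon=1$, list $K$ in increasing order and move $b$ through it from
the left. The letter $b$ passes each $c\le b$ with a factor $v$, and each
$c>b$ with a factor $1$. At a letter $c<b$ it may instead take the place
of $c$, with a factor $v-1$. The displaced letter $c$ then meets only
larger letters, and passes them with a factor $1$. This gives
\eqref{eq:braid}.

For $\epsilon=0$, list $K$ in decreasing order. Now $b$ passes each
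$c\ge b$ with a factor $1$, and each $c<b$ with a factor $v$. At a letter
$c>b$ it may instead take the place of $c$, with a factor $1-v$. The letter
$c$ then passes each remaining letter with a factor $v$. This proves the
claim.

Let $\mathbf L^{\epsilon\epsilon'}$ be the matrix whose entry in row $bb'$
and column $cc'$ is the operator $L^\epsilon_{bc}L^{\epsilon'}_{b'c'}$. By
\eqref{eq:braid}, it describes the map
$U^{\otimes2}\otimes\bigwedge^kU\to\bigwedge^kU\otimes U^{\otimes2}$
induced by
\[
(T_2^{(\epsilon')}\cdots T_{k+1}^{(\epsilon')})
(T_1^{(\epsilon)}\cdots T_k^{(\epsilon)})
=(T_2^{(\epsilon')}T_1^{(\epsilon)})\cdots
(T_{k+1}^{(\epsilon')}T_k^{(\epsilon)}).
\]
For $\epsilon\le\epsilon'$ the braid relation gives
$T_pT_{p+1}^{(\epsilon')}T_p^{(\epsilon)}
=T_{p+1}^{(\epsilon)}T_p^{(\epsilon')}T_{p+1}$. Applying this for
$p=1,\dots,k$, we obtain
$T_1\mathbf L^{\epsilon\epsilon'}=\mathbf L^{\epsilon'\epsilon}T_1$. Insert
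this identity at positions $i,i+1$ in \eqref{eq:trace}, and apply
\eqref{eq:P}.
\end{proof}

The next lemma is the reason for the choice of $\Delta$.

\begin{lemma}\label{lem:Psum}
If $I$ is final, then $\sum_uP^I(u,w)=v^{\#\{i\in I:\,w_i>j\}}$.
\end{lemma}

\begin{proof}
The trace \eqref{eq:trace} vanishes if a sequence $u$ does not have the
same content as $w$. We may therefore sum over each $u_i\in[1,m]$
independently. Set $\eta_c=\psi_1+\dots+\psi_c$. The operator
$\sum_bL^\epsilon_{bc}$ is the map on $\bigwedge U$ induced by an
endomorphism $A^\epsilon_c$ of $U$. This endomorphism multiplies $\psi_b$
by $v$ for $b<c$, fixes $\psi_b$ for $b>c$, and satisfies
\[
A^0_c\psi_c=\psi_c+(1-v)\eta_{c-1},\qquad
A^1_c\psi_c=\psi_c+(v-1)(\eta_m-\eta_{c-1}).
\]
For $0\le b\le m$ it follows that $A^0_c$ multiplies $\eta_b$ by
$v^{\one_{b<c}}$, and that $A^1_c$ multiplies $\eta_m-\eta_b$ by the same
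number.

Set $A=A^{\epsilon_1}_{w_1}\cdots A^{\epsilon_n}_{w_n}$ and
$\theta_c=v^{\#\{i\in I:\,w_i>c\}}$. Since $I$ is final, the factors with
$\epsilon_i=1$ act first, and we get
\[ A\eta_c=\beta_c\eta_c+(\theta_0-\theta_c)\eta_m . \]
Thus $A$ is a rank one perturbation of the triangular map $A_0$ given by
$A_0\eta_c=\beta_c\eta_c$. Let $x=\operatorname{diag}(x_1,\dots,x_m)$. Then
\[
\sum_u\Theta^I(u,w)=\det(1-\tau xA)
=\mu_1\cdots\mu_m\Big(1-\sum_{c=1}^m(\theta_{c-1}-\theta_c)h_c\Big),
\]
where $h=\sum h_c\psi_c$ is the solution of $h=\tau x(A_0h+\eta_m)$.

With $h_{m+1}=0$, this equation reads
$h_c/(\tau x_c)=1+\sum_{b\ge c}\beta_b(h_b-h_{b+1})$. Equivalently,
$\mu_mh_m=\tau x_m$ and $\mu_ch_c/x_c=\nu_{c+1}h_{c+1}/x_{c+1}$. Hence
$h_c=(\tau x_c/\mu_c)\prod_{b>c}\nu_b/\mu_b$. Put
$Q=\mu_1\cdots\mu_m/\Delta=\prod_{b>j}\mu_b/\nu_b$. We obtain
\[
Qh_c=\frac{\tau x_c}{\mu_c}\prod_{c<b\le j}\frac{\nu_b}{\mu_b}
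\quad(c\le j),\qquad
Qh_c=\frac{\tau x_c}{\nu_c}\prod_{j<b<c}\frac{\mu_b}{\nu_b}
\quad(c>j).
\]
For $c\le j$ only positive powers of $\tau$ occur, so $\CT(Qh_c)=0$. For
$c>j$ we have a power series in $\tau^{-1}$, and its value at
$\tau=\infty$ is $\CT(Qh_c)=-1/\beta_j$. In the same way
$\CT(Q)=1/\beta_j$. We conclude that
$\sum_uP^I(u,w)=1+\sum_{c>j}(\theta_{c-1}-\theta_c)=\theta_j$.
\end{proof}

\section{Geometric tools}\label{sec:geom}

Let $\A^I\subset E^*$ be the span of the $e_i^*$ with $i\in I$. Define
$Y^I_\pi(u,w)$ to be the generating function of the classes of the
varieties
\[
\{(f,\phi)\in M_d\times\A^I\mid f(0)\in\pi C_u,\ f(\infty)\in C^w,\
f_j(1)\subset\ker\phi\}.
\]
We write $Y^I=Y^I_1$, so that $R=Y^\emptyset$.

\subsection{Pencils of flags}

For $p\in\A^1$, let $\gamma_p\in\operatorname{GL}(E)$ be $s_i$ followed by
the elementary transformation $e_{i+1}\mapsto e_{i+1}+pe_i$. The flags
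$\gamma_pF_\bullet$ are those which differ from $F_\bullet$ exactly in the
$i$th subspace. Together with $F_\bullet$ they form the pencil
$\P(F_{i+1}/F_{i-1})$.

Let $V_\bullet\in C_{u'}$. If $u'_i=u'_{i+1}$, then $V_\bullet$ has the same
word with respect to all flags of the pencil. Otherwise $V_\bullet$ induces
a line in $F_{i+1}/F_{i-1}$. The two letters are then in increasing order
for the flag given by this line, and in decreasing order for all the
others. It follows that
\begin{equation}\label{eq:pencil}
\{(V_\bullet,p)\in C_{u'}\times\A^1\mid V_\bullet\in\gamma_pC_u\}\to C_{u'}
\end{equation}
is a trivial fibration whose fiber has class $T_i(u,u')$.

Likewise, the flags $\gamma_p^{-1}F^\bullet$ are those which differ from
$F^\bullet$ exactly in $F^{i+1}$. For $V_\bullet\in C^{w'}$, the set of $p$
with $V_\bullet\in\gamma_p^{-1}C^w$ has class $T_i^*(w',w)$, where
\[
T_i^*\delta_w=\begin{cases}
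\delta_{s_iw}&\text{if }w_i>w_{i+1},\\
v\,\delta_w&\text{if }w_i=w_{i+1},\\
v\,\delta_{s_iw}+(v-1)\,\delta_w&\text{if }w_i<w_{i+1}.
\end{cases}
\]
Notice that $T_i^*(T_i^*+1-v)=v$.

\begin{lemma}\label{lem:Yhecke}
If $I$ is $i$-stable, then $T_iY^I=Y^{s_iI}T_i^*$.
\end{lemma}

\begin{proof}
Consider the triples $(f,\phi,p)\in M_d\times\A^I\times\A^1$ with
$f(0)\in\gamma_pC_u$, $f(\infty)\in C^w$, and $f_j(1)\subset\ker\phi$. By
\eqref{eq:pencil} their generating function is $(T_iY^I)(u,w)$. Now apply
$\gamma_p^{-1}$ to $f$ and $\phi$. Since $I$ is $i$-stable, we have
$\gamma_p^{-1}\A^I=\A^{s_iI}$. The other conditions become $f(0)\in C_u$ and
$f(\infty)\in\gamma_p^{-1}C^w$, so the generating function is also
$(Y^{s_iI}T_i^*)(u,w)$.
\end{proof}

Call $I$ an {\em ideal} for $\pi$ if $i\prec l$ and $l\in I$ imply
$i\in I$. The group $G_\pi$ that stabilizes $\pi F_\bullet$ and $F^\bullet$
consists of the invertible maps sending each $e_i$ into the span of the
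$e_l$ with $l\succeq i$. It preserves $\A^I$ when $I$ is an ideal.

\begin{lemma}\label{lem:position}
If $I$ is an ideal for $\pi$, then $Y^I_\pi=H_\pi Y^I$.
\end{lemma}

\begin{proof}
Write $\pi=\sigma s_i$ with $\sigma(i)<\sigma(i+1)$. The order $\prec$ for
$\pi$ is obtained from that for $\sigma$ by adding the relation
$\sigma(i)\prec\sigma(i+1)$. In particular $I$ is an ideal for $\sigma$.

Consider triples $(f,\phi,p)$ as in the previous proof, but with
$f(0)\in\sigma\gamma_pC_u$. They are counted by $T_iY^I_\sigma$, and those
with $p=0$ are counted by $Y^I_\pi$. For $p\ne0$, the elementary
transformation $e_{\sigma(i)}\mapsto e_{\sigma(i)}+p^{-1}e_{\sigma(i+1)}$
takes $\sigma F_\bullet$ to $\sigma\gamma_pF_\bullet$. It belongs to
$G_\pi$, so it preserves $C^w$ and $\A^I$. The triples with $p\ne0$ are
therefore counted by $(v-1)Y^I_\sigma$. Hence $Y^I_\pi=T_i'Y^I_\sigma$, and
the lemma follows by induction on the length of $\pi$.
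\end{proof}

\begin{lemma}\label{lem:orbit}
Let $\phi$ have type $\zeta$. The set of all forms of type $\zeta$ is
$\prod_iO_{\zeta_i}$, where $O_0=\{0\}$, $O_1=\C^*$, and $O_\infty=\A^1$.
This set is the orbit $G_\pi\phi$, and the orbit map has a regular section.
\end{lemma}

\begin{proof}
The indices with $\zeta_i=1$ are the maximal elements of the support of
$\phi$, and those with $\zeta_i=\infty$ are the elements strictly below
them. This gives the first claim. For $g\in G_\pi$ we have
$\phi(ge_i)=\sum_{l\succeq i}g_{li}\phi(e_l)$, and the columns of $g$ can be
chosen independently. We obtain a section by varying one entry in each
column with $\zeta_i\neq0$: the diagonal entry if $\zeta_i=1$, and an entry
$g_{li}$ with $l\succ i$ and $\phi(e_l)\ne0$ if $\zeta_i=\infty$.
\end{proof}

\subsection{Rotation and summation}

Let $t$ be the coordinate on $\P^1$. Define a matrix $g=g(t)$ by
$ge_i=e_{i-1}$ for $i>1$ and $ge_1=te_n$.

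\begin{lemma}\label{lem:Yrot}
We have $x_{u_1}Y^{\rho I}(\rho u,\rho w)=x_{w_1}Y^I(u,w)$.
\end{lemma}

\begin{proof}
Let $f\in M_d$ satisfy $f(0)\in C_u$ and $f(\infty)\in C^w$. We regard $f_c$
as a subbundle of $E\otimes\OO_{\P^1}$ of degree $-d_c$. Near $0$ it has a
frame of sections $\sigma_i$, for $u_i\le c$, with
$\sigma_i(0)\in F_i\smallsetminus F_{i-1}$. For $i>1$ the value of
$g\sigma_i$ at $0$ lies in $F_{i-1}\smallsetminus F_{i-2}$. The section
$t^{-1}g\sigma_1$ is regular at $0$, with value outside $F_{n-1}$.

Near $\infty$ take a frame $\sigma_i$, for $w_i\le c$, with
$\sigma_i(\infty)\in F^i\smallsetminus F^{i+1}$. For $i>1$ the section
$g\sigma_i$ is regular at $\infty$, with value in
$F^{i-1}\smallsetminus F^i$. The value of $t^{-1}g\sigma_1$ spans $F^n$.

So $gf$ extends to a map with values in $C_{\rho u}$ and $C^{\rho w}$ at $0$
and $\infty$. Its degree is $d'_c=d_c-\one_{u_1\le c}+\one_{w_1\le c}$, that
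is, $q^{d'}=q^dx_{w_1}/x_{u_1}$. The construction works in families, and it
is invertible because $g^n$ is the scalar $t$. Finally, $g(1)$ takes $\A^I$
to $\A^{\rho I}$.
\end{proof}

\begin{lemma}\label{lem:Ysum}
If $I$ is final, then
$\sum_uY^I(u,w)=\sum_{u}v^{\#\{i\in I:\,u_i>j\}}R(u,w)$.
\end{lemma}

\begin{proof}
The left side imposes no condition at $0$, so we may translate the point
$1$ to $0$. Let $I=[r+1,n]$. Over the locus $f(0)\in C_u$, the allowed
forms $\phi$ make up the vector bundle $(f_j(0)+F_r)^\perp$. Its rank is
$\#\{i>r:u_i>j\}$.
\end{proof}

The last lemma is a motivic form of the Gindikin--Karpelevich formula
(cf.\ \cite{Har,BEMSV}). It is needed only for Proposition~\ref{prop:R}.

\begin{lemma}\label{lem:total}
We have
\[
\sum_uR(u,\omega)=\prod_{i,l:\ \kappa_i<\kappa_l}
\frac{1-v^{l-i}x_{\kappa_i}/x_{\kappa_l}}
{1-v^{l-i+1}x_{\kappa_i}/x_{\kappa_l}} .
\]
\end{lemma}

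\begin{proof}
The cell $C^\omega$ is a point, so the left side is the generating function
of based maps. Let $\mathcal Q_d$ be the hyperquot scheme of flags of
subsheaves $A_1\subset\dots\subset A_m=E\otimes\OO_{\P^1}$ of ranks $a_c$
and degrees $-d_c$. It is smooth and projective. The product of $\TT$ and
the rotation group of $\P^1$ acts on it with finitely many fixed points, so
its class is its Poincar\'e polynomial. With $p_{ic}=x_{\kappa_i}/x_{c+1}$,
Chen's formula \cite[Thm.~1]{Chen} states that
\[
\sum_dq^d[\mathcal Q_d]=[X]\prod_{c<m}\prod_{i\le a_c}
\frac1{(1-v^{a_c-i}p_{ic})(1-v^{a_{c+1}-i+1}p_{ic})}.
\]

Fix the saturation $f$ of $A_\bullet$, and refine it to a complete flag of
subbundles $W_\bullet$. Choose $A_{m-1},\dots,A_1$ in turn, where $A_c$ is
any subsheaf of full rank in $A_{c+1}\cap f_c$. For $i\le a_c$, the $i$th
graded piece of $A_c$ with respect to $W_\bullet$ is that of $A_{c+1}$,
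twisted down by an effective divisor $D_{ic}$. Its lifts to
$(A_{c+1}\cap W_i)/(A_c\cap W_{i-1})$ form an affine space of dimension
$\sum_{l<i}\deg D_{lc}$. The divisor $D_{ic}$ adds its degree to $d_b$ for
$\kappa_i\le b\le c$. Each $D_{ic}$ therefore has the weight
$(v^{a_c-i}p_{ic})^{\deg D_{ic}}$. This description is valid over the
residue field of every point of $M_d$, so it holds in the Grothendieck
ring. Summing over all divisors on $\P^1$ gives
\[
\sum_dq^d[\mathcal Q_d]=[X]\sum_uR(u,\omega)\prod_{c<m}\prod_{i\le a_c}
\frac1{(1-v^{a_c-i}p_{ic})(1-v^{a_c-i+1}p_{ic})}.
\]

To cancel $[X]$ we check that $\sum_uR(u,\omega)\in\Z[v][[q]]$. Let
$\mathcal Q_d^\circ\subset\mathcal Q_d$ be the open set where the $A_c$ are
subbundles at $\infty$. Choose a generic one-parameter subgroup in which
the rotation contracting $\A^1$ to $0$ dominates $\TT$, and for which the
point $C^\omega$ attracts no other point of $X$. Under the rotation, a
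limit point lies in $\mathcal Q_d^\circ$ only if the original point does,
and the converse holds as well since the limit of a subbundle near
$\infty$ is constant there. The fiber of $\mathcal Q^\circ_d\to X$ over
$C^\omega$ is thus a union of Bia\l ynicki-Birula cells, and has class in
$\Z[v]$. By the count above with divisors on $\A^1$, the generating function
of these fibers is $\sum_uR(u,\omega)\prod(1-v^{a_c-i+1}p_{ic})^{-1}$. This
proves the required integrality.

We now get
$\sum_uR(u,\omega)=\prod(1-v^{a_c-i+1}p_{ic})/(1-v^{a_{c+1}-i+1}p_{ic})$.
This is the stated product, telescoped over $a_c<l\le a_{c+1}$.
\end{proof}

\section{Proof of the Pieri formula}\label{sec:proof}

\subsection{Three points}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\Phi^I=Y^I-P^IR$ is zero for all $I$.
Lemmas~\ref{lem:Yhecke} and~\ref{lem:Yrot} apply to $R=Y^\emptyset$ as well
as to $Y^I$. Together with Lemmas~\ref{lem:Prot}--\ref{lem:Psum} and
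\ref{lem:Ysum}, they give
\begin{enumerate}
\item[(a)] $T_i\Phi^I=\Phi^{s_iI}T_i^*$ if $I$ is $i$-stable;
\item[(b)] $x_{u_1}\Phi^{\rho I}(\rho u,\rho w)=x_{w_1}\Phi^I(u,w)$;
\item[(c)] all column sums of $\Phi^I$ vanish if $I$ is final.
\end{enumerate}
If $I$ is not $i$-stable, then $s_iI$ is. Inverting $T_i$ and $T_i^*$ in
(a), we then get
\begin{enumerate}
\item[(a$'$)] $T_i'\Phi^I=\Phi^{s_iI}(T_i^*+1-v)$.
\end{enumerate}
The columns of $T_i$ have sum $v$, and $T_i^*$ is invertible. So by (a),
property (c) passes from an $i$-stable set $I$ to $s_iI$. Every set is
reached from a final set by such moves, hence (c) holds for all $I$.

Suppose that $d$ has minimal total degree among the multidegrees for which
some coefficient $\Phi^I_d$ of $q^d$ is non-zero. Let $u\ne\omega$, and let
$r$ be the first position where $u$ and $\omega$ differ. Then
$u_r<\omega_r$, and $r$ applications of (b) give
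\begin{equation}\label{eq:lower}
\Phi^I(u,\omega)=q_{u_r}q_{u_r+1}\cdots q_{\omega_r-1}\,
\Phi^{\rho^rI}(\rho^ru,\rho^r\omega).
\end{equation}
By minimality $\Phi^I_d(u,\omega)=0$. Now (c) gives
$\Phi^I_d(\omega,\omega)=0$, so column $\omega$ of $\Phi^I_d$ vanishes for
every $I$. If column $w$ vanishes for every $I$ and $w_i>w_{i+1}$, then
(a) and (a$'$) show that column $s_iw$ vanishes for every $I$. All words
are reached from $\omega$ in this way, which is a contradiction. Thus
$Y^I=P^IR$.

Now let $\pi$ and $\phi$ be arbitrary. Set $I=\{i:\zeta_i\ne0\}$ and
$S=\{i:\zeta_i=1\}$. For each $S'\subset S$ the set $I\smallsetminus S'$ is
an ideal for $\pi$. Count the pairs $(f,\phi')$ with $\phi'$ of type
$\zeta$, once by Lemma~\ref{lem:orbit} and once by inclusion and exclusion.
With Lemma~\ref{lem:position} this gives
\[
(v-1)^{|S|}v^{|I|-|S|}N_{\pi,\phi}
=\sum_{S'\subset S}(-1)^{|S'|}Y_\pi^{I\smallsetminus S'}
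=H_\pi\sum_{S'\subset S}(-1)^{|S'|}P^{I\smallsetminus S'}R .
\]
The values of $(p_0-zp_1)/(1-vz)$ at $z=0,1,\infty$ are $p_0$,
$(p_1-p_0)/(v-1)$, and $p_1/v$. Applying this in each variable shows that
$\sum_{S'}(-1)^{|S'|}P^{I\smallsetminus S'}=(v-1)^{|S|}v^{|I|-|S|}P_\zeta$.
The theorem follows.
\end{proof}

\subsection{Two points}

Define a matrix $\Pi$ by $\Pi\delta_{\rho u}=x_{u_1}\delta_u$. Then
$\Pi T_i=T_{i+1}\Pi$ for $i\le n-2$.

\begin{proof}[Proof of Proposition~\ref{prop:R}]
Lemmas~\ref{lem:Yhecke} and~\ref{lem:Yrot} give $T_iR=RT_i^*$ and
$\Pi R=R\Pi$. The first identity expresses all columns in terms of
$R\delta_\omega$, as claimed. Equation \eqref{eq:lower} also holds for $R$.
Together with Lemma~\ref{lem:total} and induction on the degree, this shows
that $R$ has entries in the domain $\Z[v][[q]]$.

Consider the Bernstein operators
$J_i=T'_{i-1}\cdots T'_1\,\Pi\,T_{n-1}\cdots T_i$. The matrix $T_i$ commutes
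with $J_l$ for $l\ne i,i+1$, and
\[
J_iT_i=T_iJ_{i+1}+(v-1)J_i,\qquad J_{i+1}T_i=T_iJ_i-(v-1)J_i .
\]
Suppose that a common eigenvector has eigenvalues $\xi_1,\dots,\xi_n$, and
let $\gamma=\xi_i/\xi_{i+1}$. These relations show that \eqref{eq:step}
takes it to a common eigenvector with $\xi_i$ and $\xi_{i+1}$ interchanged.

The operator $J_i$ moves the $i$th letter of $\kappa$ to the end, then to
the front, and then back to its place. This gives
$J_i\delta_\kappa=v^{n-i}x_{\kappa_i}\delta_\kappa$. The same computation
with the matrices $T_l^*$ gives
\[
J_iR\delta_\omega=v^{n-a_c+\#\{l>i:\,\omega_l=c\}}x_c\,R\delta_\omega,
\qquad c=\omega_i .
\]
These eigenvalues are the labels after $\kappa$ has been transformed into
$\omega$. So $R\delta_\omega$ and the proposed vector lie in the same common
eigenspace. This space has dimension at most one, as we see by specializing
to $v=1$, where $J_i\delta_u=x_{u_i}\delta_u$. Finally, \eqref{eq:step}
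multiplies the sum of the entries of a vector by $(1-\gamma)/(1-v\gamma)$.
By Lemma~\ref{lem:total} the two vectors have the same non-zero sum, so they
are equal.
\end{proof}

\subsection{Flag bundles}

Let $\mathcal E$ be any vector bundle of rank $n$ on $\P^1$, with complete
flags in its fibers at $0$ and $\infty$. Extend the notation $e_i$ to
$i\in\Z$ by $e_{i-n}=te_i$. By the Birkhoff decomposition there is an
affine permutation $\pi:\Z\to\Z$, with $\pi(i+n)=\pi(i)+n$, that describes
these data as follows. Away from $0$ the bundle is $E\otimes\OO$, with the
flag $F^\bullet$ at $\infty$. At $0$ it has the frame
$e_{\pi(1)},\dots,e_{\pi(n)}$, which is adapted to the given flag.

Define $N_{\pi,\phi}$ and $Y^I_\pi$ as before, counting each flag of
subbundles $f_\bullet$ of $\mathcal E$ with the weight
$\prod_cx_c^{-\deg(f_c/f_{c-1})}$. For $i,l\in[1,n]$ write $i\prec l$ if
$i<l'$ and $\pi^{-1}(i)>\pi^{-1}(l')$ for some $l'\equiv l\pmod n$. This
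partial order defines the type of $\phi$.

The matrix $g$ is the affine permutation $i\mapsto i-1$. Every $\pi$ is
reached from the identity by moves $\sigma\mapsto\sigma g^{\pm1}$, and moves
$\sigma\mapsto\sigma s_i$ with $1\le i<n$ and $\sigma(i)<\sigma(i+1)$. Along
such a sequence of moves, set $H_{\sigma g^{\pm1}}=\Pi^{\pm1}H_\sigma$ and
$H_{\sigma s_i}=T_i'H_\sigma$.

\begin{thm}
The identity $N_{\pi,\phi}=H_\pi P_\zeta R$ holds for every affine
permutation $\pi$.
\end{thm}

\begin{proof}
For $i$ and $l'$ as above, the $\C[t^{\pm1}]$-linear transformations
$e_i\mapsto e_i+pe_{l'}$ are automorphisms of $\mathcal E$ that preserve both
flags. On the fiber at $1$ they act by $e_i\mapsto e_i+pe_l$. With these
automorphisms and the diagonal torus, the proofs of Lemma~\ref{lem:orbit}
and of the relation $Y^I_{\sigma s_i}=T_i'Y^I_\sigma$ in
Lemma~\ref{lem:position} apply unchanged.

The computation at $0$ in Lemma~\ref{lem:Yrot} gives
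$x_{u_1}Y^I_{\sigma g^{-1}}(\rho u,w)=Y^I_\sigma(u,w)$, that is,
$Y^I_{\sigma g^{\pm1}}=\Pi^{\pm1}Y^I_\sigma$. These moves do not change
$\prec$. Hence $Y^I_\pi=H_\pi P^IR$ for every ideal $I$, and the last
paragraph of the proof of Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} P.~Belkale, \emph{Transformation formulas in quantum
cohomology}, Compos. Math. \textbf{140} (2004).

\bibitem{BSY} J.-P.~Brasselet, J.~Sch\"urmann, and S.~Yokura,
\emph{Hirzebruch classes and motivic Chern classes for singular spaces},
J. Topol. Anal. \textbf{2} (2010).

\bibitem{BEMSV} J.~Bryan, B.~Elek, F.~Manners, G.~Salafatinos, and R.~Vakil,
\emph{The motivic class of the space of genus $0$ maps to the flag variety},
arXiv:2601.07222.

\bibitem{Buch} A.~S.~Buch, \emph{Quantum cohomology of partial flag
manifolds}, Trans. Amer. Math. Soc. \textbf{357} (2005), arXiv:math/0303245.

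\bibitem{BCMP} A.~S.~Buch, P.-E.~Chaput, L.~C.~Mihalcea, and N.~Perrin,
\emph{Finiteness of cominuscule quantum $K$-theory}, Ann. Sci. \'Ec. Norm.
Sup\'er. \textbf{46} (2013).

\bibitem{Chen} L.~Chen, \emph{Poincar\'e polynomials of hyperquot schemes},
Math. Ann. \textbf{321} (2001), arXiv:math/0003077.

\bibitem{CF} I.~Ciocan-Fontanine, \emph{On quantum cohomology rings of
partial flag varieties}, Duke Math. J. \textbf{98} (1999).

\bibitem{Deo} V.~Deodhar, \emph{On some geometric aspects of Bruhat
orderings. I}, Invent. Math. \textbf{79} (1985).

\bibitem{FGLX} N.~J.~Y.~Fan, P.~L.~Guo, C.~Li, and R.~Xiong, \emph{Schubert
calculus in the eye of the storm}, arXiv:2611.25956.

\bibitem{FRW} L.~Feh\'er, R.~Rim\'anyi, and A.~Weber, \emph{Motivic Chern
classes and $K$-theoretic stable envelopes}, Proc. Lond. Math. Soc.
\textbf{122} (2021).

\bibitem{GK} V.~Gorbounov and C.~Korff, \emph{Quantum integrability and
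generalised quantum Schubert calculus}, Adv. Math. \textbf{313} (2017).

\bibitem{Har} G.~Harder, \emph{Chevalley groups over function fields and
automorphic forms}, Ann. of Math. \textbf{100} (1974).

\bibitem{HL} Y.~Huang and C.~Li, \emph{On equivariant quantum Schubert
calculus for $G/P$}, J. Algebra \textbf{441} (2015).

\bibitem{KRS} P.~Kulish, N.~Reshetikhin, and E.~Sklyanin, \emph{Yang--Baxter
equation and representation theory. I}, Lett. Math. Phys. \textbf{5} (1981).

\bibitem{NNS} S.~Naito, D.-K.~Nguyen, and D.~Sagaki, \emph{Pieri formula for
the torus-equivariant quantum $K$-theory of flag manifolds of type $A$},
arXiv:2611.29505.

\bibitem{NS} S.~Naito and D.~Sagaki, \emph{Pieri-type multiplication formula
for quantum Grothendieck polynomials}, arXiv:2211.01578.

\bibitem{Sam} M.~J.~Samuel, \emph{Triple quantum $K$-theoretic Schubert
calculus}, arXiv:2612.01878.

\bibitem{Tra} R.~Travkin, \emph{Mirabolic Robinson--Schensted--Knuth
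correspondence}, Selecta Math. \textbf{14} (2009).

\end{thebibliography}

\end{document}
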